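\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thintro}{Theorem}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\O{\mathcal{O}}
\def\E{\mathcal{E}}
\def\calC{\mathcal{C}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\frakM{\mathfrak{M}}
\def\frakN{\mathfrak{N}}
\def\uM{\underline{\mathfrak{M}}}
\def\si{\mathfrak{S}}
\def\id{\mathrm{id}}
\def\Hom{\mathrm{Hom}}
\def\Frac{\mathrm{Frac}\,}
\def\Fil{\mathrm{Fil}}
\def\Max{\mathrm{Max}}
\def\Min{\mathrm{Min}}
\def\imax{\iota_{\max}}
\def\imin{\iota_{\min}}
\def\Acris{A_{\mathrm{cris}}}
\def\Tq{T_{\mathrm{qst}}}
\def\Our{\O_{\E^{\mathrm{ur}}}}
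\def\pBr{{}'\mathrm{Mod}^{r,\phi}_{/S}}
\def\Brone{\mathrm{Mod}^{r,\phi}_{/S_1}}
\def\Br{\mathrm{Mod}^{r,\phi}_{/S_\infty}}
\def\Kis{\mathrm{Mod}^{r,\phi}_{/\si_\infty}}
\def\Et{\mathrm{Mod}^{\phi}_{/\O_\E}}
\def\Etr{\mathrm{Mod}^{r,\phi}_{/\O_\E}}
\def\MaxS{\mathrm{Max}^{r,\phi}_{/S_\infty}}
\def\MinS{\mathrm{Min}^{r,\phi}_{/S_\infty}}

\title{A short proof of the structure theorem\\
for quasi-semi-stable representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Caruso and Liu showed that a torsion Breuil module of weight $r<p-1$,
without monodromy, has a maximal and a minimal model, and that these
models form abelian categories which embed fully into Galois
representations. We give a short proof of their whole theorem, for
arbitrary ramification. The Kisin module attached to a torsion Breuil
module is written as the kernel of one explicit linear map. This map
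depends exactly on the Breuil module, so the snake lemma reduces
everything to a small computation modulo $p$. No lifting to
characteristic $0$ is needed.
\end{abstract}

\tableofcontents

\section*{Introduction}

Throughout, $p$ is an odd prime, $k$ is a perfect field of
characteristic $p$, and $K$ is a totally ramified extension of degree
$e$ of $W[1/p]$, where $W=W(k)$. Choose a uniformizer $\pi$ of $K$ and a
compatible system $(\pi_n)$ of $p^n$-th roots of $\pi$ in an algebraic
closure $\bar K$. We write $G_\infty$ for the absolute Galois group of
$K_\infty=\bigcup_n K(\pi_n)$. We also fix an integer $r$ with
$0\leq r<p-1$.

The category $\Br$ of torsion Breuil modules without monodromy has a
contravariant functor $\Tq$ to representations of $G_\infty$ (see
\S\ref{subsec:breuil}). In general the category is not abelian and the
functor is not full. The main result of Caruso and Liu
\cite[theorem 1]{CL} repairs both defects.

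\begin{thintro}[Caruso--Liu]
\label{theo:main}
Call a morphism $f$ of $\Br$ a \emph{$T$-isomorphism} if $\Tq(f)$ is
bijective.
\begin{itemize}
\item[(i)] For each $\calM\in\Br$ there are $T$-isomorphisms
$$\imax^\calM:\calM\to\Max^r(\calM)\quad\text{and}\quad
\imin^\calM:\Min^r(\calM)\to\calM$$
with the following properties, which determine them up to unique
isomorphism. If $f:\calM\to\calM'$ is a $T$-isomorphism, then
$\imax^\calM=g\circ f$ for a unique $g$. If $f:\calM'\to\calM$ is a
$T$-isomorphism, then $\imin^\calM=f\circ g$ for a unique $g$.
\item[(ii)] $\Max^r$ and $\Min^r$ are idempotent endofunctors of $\Br$,
and their essential images $\MaxS$ and $\MinS$ are abelian categories.
\item[(iii)] The functor $\Max^r:\Br\to\MaxS$ (resp.\
$\Min^r:\Br\to\MinS$) is exact, and is left (resp.\ right) adjoint to
the inclusion.
\item[(iv)] On each of $\MaxS$ and $\MinS$, the functor $\Tq$ is fully
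faithful, with essential image closed under subobjects and quotients.
\item[(v)] Each functor in (iii) is a localization of $\Br$ at the
$T$-isomorphisms.
\item[(vi)] $\Max^r$ and $\Min^r$ restrict to mutually quasi-inverse
exact equivalences between $\MinS$ and $\MaxS$.
\end{itemize}
\end{thintro}

As in \cite{CL}, exactness in $\MaxS$ and $\MinS$ refers to their
abelian structure, and localizations are taken up to equivalence.

The hard part of the theorem is the passage from Breuil modules to the
category $\Kis$ of torsion Kisin modules over $\si=W[[u]]$. In \cite{CL}
this goes through characteristic $0$. Free Breuil modules are descended
to $\si$ by a successive approximation of matrices. Torsion objects are
then reached by means of a resolution theorem from Caruso's thesis and
of Kisin's full faithfulness theorem for free modules. The full
faithfulness of the functor from Kisin to Breuil modules, and its
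compatibility with Galois representations, are quoted from elsewhere.
We replace all of this with a formula. Write
$N^{(i)}=\si\otimes_{\phi^i,\si}N$ for an $\si$-module $N$.

\begin{thintro}
\label{theo:formula}
For $\calM\in\Br$, let $\lambda:(\Fil^r\calM)^{(1)}\to\calM$ be the
linearization over $\si$ of $c^{-r}\phi_r$, where $c$ is the unit of
\S\ref{subsec:breuil}. The map
$$\prod_{i\geq0}(\Fil^r\calM)^{(i)}\longrightarrow
\prod_{i\geq0}\calM^{(i)},\qquad
(x_i)\longmapsto\big(x_i-\lambda^{(i)}(x_{i+1})\big)$$
is surjective, and its kernel $H^0(\calM)$ is naturally a torsion Kisin
module. The functor $H^0:\Br\to\Kis$ is an exact equivalence.
\end{thintro}

The map in theorem \ref{theo:formula} makes sense without any finiteness
or freeness assumption. It can therefore be applied to an extension
about which nothing is known yet, and also to the period rings. In this
way a single comparison (proposition \ref{prop:qis}) gives full
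faithfulness, reduces essential surjectivity to objects killed by $p$,
and identifies the Galois representations. Apart from standard
properties of the period rings, the only result that we quote is
Fontaine's classification of representations of $G_\infty$ by \'etale
$\phi$-modules.

\medskip

Several earlier works are close to this one. The functor from Kisin to
Breuil modules is due to Breuil and Kisin (see \cite[\S1.1]{kisin}).
Comparing the two sides modulo $p$ through $k[u]/u^{ep}$ is Breuil's
idea \cite[\S4]{breuil-normes}, and lemma \ref{lem:modp} is essentially
his. Cais and Lau \cite[\S\S2.2--2.3]{cais-lau} combine this idea with
Lau's deformation theory of windows \cite{lau} to treat, for $r=1$,
modules that are projective over $S$ or $S/p^n$. Our triples are a loose
form of windows, and the two estimates in proposition \ref{prop:qis} are
the weight $r$ versions of theirs. Cais and Liu
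\cite[theorem 3.8]{cais-liu} give an explicit quasi-inverse for free
modules, as a limit along Frobenius up the tower $K(\pi_n)$. This is the
nearest relative of theorem \ref{theo:formula} that we know. Their proof
starts from a structure result which already gives essential
surjectivity. What is added here is an exact two-term complex, defined
for all objects, which serves to \emph{prove} the equivalence on the
whole torsion category. Variants of the equivalence in other settings
are found in \cite{gao,kim,diaz}.

On the Kisin side, extremal models are obtained from sums, intersections
and a boundedness statement. This is the method of \cite[\S3.2]{CL},
which goes back to Raynaud \cite{raynaud} and Fontaine
\cite[\S B.1.4]{fontaine}. We shorten the rest by viewing the two
extremal models as the two adjoints of one functor, so that no kernel,
cokernel or reciprocity formula has to be worked out.

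\medskip

Section \ref{sec:settings} collects the definitions and the quoted
facts. Section \ref{sec:kisin} proves theorem \ref{theo:formula} and
computes $\Tq$. Section \ref{sec:models} constructs the extremal models
and deduces theorem \ref{theo:main}.

\section{Settings}
\label{sec:settings}

\subsection{Breuil modules}
\label{subsec:breuil}

Let $E\in W[u]$ be the minimal polynomial of $\pi$, so that
$E\equiv u^e\pmod p$. The Frobenius $\phi$ of $\si=W[[u]]$ extends that
of $W$ and sends $u$ to $u^p$. Let
$R=\varprojlim_{x\mapsto x^p}\O_{\bar K}/p$, a perfect complete
valuation ring. Sending $u$ to the Teichm\"uller lift of $(\pi_n)$
embeds $\si$ in the $G_\infty$-invariants of $W(R)$, compatibly with
$\phi$.

Let $A$ be $\si$ or $W(R)$. The $p$-adic completion $B$ of
$A[E^j/j!,\ j\geq0]$ is called $S$ in the first case and $\Acris$ in the
second. The closed ideal generated by the $E^j/j!$ with $j\geq i$ is
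$\Fil^iB$. We use the following standard facts (see
\cite{breuil-invent,fontaine-periodes}).
\begin{itemize}
\item[(R1)] The ring $B$ has no $p$-torsion. For $i\leq p$, the map
$A/E^iA\to B/\Fil^iB$ is an isomorphism of rings without $p$-torsion.
\item[(R2)] The Frobenius extends to $B$, and $\phi(E)=pc$ with
$c\in S^\times$. The map $\phi_r=p^{-r}\phi$ sends $\Fil^rB$ into $B$
and $\Fil^pB$ into $pB$.
\end{itemize}
The last inclusion holds because $\phi(E^j/j!)=c^jp^j/j!$ and
$v_p(p^j/j!)\geq p-1>r$ for $j\geq p$.

An object of $\pBr$ is an $S$-module $\calM$ with a submodule
$\Fil^r\calM\supset\Fil^rS\cdot\calM$ and a $\phi$-semilinear map
$\phi_r:\Fil^r\calM\to\calM$ such that\footnote{This identity is part of
Breuil's definition \cite[\S2.2.1]{breuil-invent}. The arXiv text of
\cite{CL} does not display it among the axioms, but takes it for granted
in the proof of its lemma 2.2.2.}
\begin{equation}
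\label{eq:axiom}
\phi_r(sx)=c^{-r}\phi_r(s)\,\phi_r(E^rx)
\qquad(s\in\Fil^rS,\ x\in\calM).
\end{equation}
Morphisms are $S$-linear maps respecting $\Fil^r$ and $\phi_r$. A short
sequence is exact when it is exact both on the modules and on their
$\Fil^r$. The full subcategory $\Brone$ consists of the objects that are
finite free over $S_1=S/p$ and generated by the image of $\phi_r$. Its
closure under extensions in $\pBr$ is the full subcategory $\Br$.
Finally,
$$\Tq(\calM)=\Hom_{\pBr}(\calM,\Acris\otimes_{\Z_p}\Q_p/\Z_p).$$
If $p^n$ kills $\calM$, the map $a\mapsto a\otimes p^{-n}$ identifies
this group with $\Hom_{\pBr}(\calM,\Acris/p^n)$.

From (R2) and \eqref{eq:axiom} we get
\begin{equation}
\label{eq:kill}
\phi_r(\Fil^pS\cdot\calM)=0\quad\text{whenever }p\calM=0.
\end{equation}

\subsection{\'Etale $\phi$-modules}

Since $k$ is perfect, $\phi:\si\to\si$ is finite free, with basis
$1,u,\ldots,u^{p-1}$. Hence the functor
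$N\mapsto N^{(i)}=\si\otimes_{\phi^i,\si}N$ \emph{is exact and commutes
with arbitrary products}. As a group,
\begin{equation}
\label{eq:twist}
N^{(i)}=\bigoplus_{0\leq j<p^i}u^j\otimes N,
\end{equation}
and each summand is a copy of $N$. If $N$ has a semilinear endomorphism
$\phi$, we denote its linearization by $\Phi:N^{(1)}\to N$.

An \emph{\'etale $\phi$-module} is here a finitely generated
$\si[1/u]$-module $D$, killed by a power of $p$, with a semilinear
$\phi$ such that $\Phi$ is bijective. These form an abelian category
$\Et$, in which kernels and cokernels are those of the underlying
modules. Note that $E$ acts bijectively on $D$.

Let $\O_\E$ be the $p$-adic completion of $\si[1/u]$, and let
$\Our\subset W(\Frac R)$ be its maximal unramified extension. The next
statement is \cite[\S A.1.2]{fontaine}, combined with the identification
of $G_\infty$ with the absolute Galois group of $k((u))$ given by the
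field of norms (see \cite{wintenberger} and \cite[\S2]{breuil-normes}).

\begin{theo}[Fontaine]
\label{theo:fontaine}
The functor $V(D)=\Hom_{\si,\phi}(D,\Our\otimes_{\Z_p}\Q_p/\Z_p)$ is an
anti-equivalence from $\Et$ to the category of $\Z_p$-modules of finite
length with a continuous action of $G_\infty$. For each $D$, the
$\Our$-module $\Our\otimes_{\O_\E}D$ is generated by its
$\phi$-invariants.
\end{theo}

The $\phi$-invariants of $W_n(\Frac R)$ are $\Z/p^n$. By the last
assertion of the theorem, any $\si$-linear map $D\to W_n(\Frac R)$
commuting with $\phi$ therefore lands in $\Our/p^n$. Thus
\begin{equation}
\label{eq:V}
V(D)=\Hom_{\si,\phi}(D,W_n(\Frac R))\quad\text{if }p^nD=0.
\end{equation}

\section{The category $\Kis$}
\label{sec:kisin}

\subsection{Definitions and first properties}

\subsubsection*{Kisin modules}

A \emph{Kisin module} is a finitely generated $\si$-module $\frakM$,
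killed by a power of $p$ and without $u$-torsion, with a semilinear
$\phi$ such that $E^r$ kills the cokernel of $\Phi$. Their category is
$\Kis$, and its exact sequences are those of the underlying modules.

For an $\si$-submodule $L$ of an \'etale $\phi$-module $D$, put
$L^*=\Phi(L^{(1)})$. We say that $L$ has \emph{height $\leq r$} if
$E^rL\subset L^*\subset L$. It is a \emph{model} of $D$ if moreover it is
finitely generated and $L[1/u]=D$. Models are Kisin modules.

\begin{lemma}
\label{lem:basic}
\begin{itemize}
\item[(i)] Submodules of height $\leq r$ are stable under finite sums,
finite intersections, and images and preimages by morphisms of $\Et$.
\item[(ii)] If $\frakM$ is a Kisin module, then $\frakM[1/u]$ is \'etale
and $\frakM$ is a model of it.
\item[(iii)] Every Kisin module is a successive extension of Kisin
modules that are free over $k[[u]]$.
\end{itemize}
\end{lemma}

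\begin{proof}
(i) The four operations commute with $L\mapsto L^*$, because twisting is
exact and $\Phi$ is bijective. They commute with $L\mapsto E^rL$ because
$E$ is bijective.

(ii) On $D=\frakM[1/u]$, the map $\Phi$ is a surjection between
$\si[1/u]$-modules of the same finite length. Hence it is bijective.

(iii) By (i), the sequence
$0\to\frakM\cap D[p]\to\frakM\to p\frakM\to0$ consists of Kisin modules.
Its first term is free over $k[[u]]$, and we conclude by induction on
the exponent of $\frakM$.
\end{proof}

By (ii), a Kisin module carries an injective linear map
$$\psi=\Phi^{-1}\circ E^r:\frakM\to\frakM^{(1)},
\qquad\text{with }\Phi\psi=E^r\text{ and }\psi\Phi=E^r.$$
A linear map between Kisin modules commutes with $\phi$ if and only if
it commutes with $\psi$, as one sees after inverting $u$.

\subsubsection*{The functor to Breuil modules}

Put $M(\frakM)=S\otimes_\si\frakM^{(1)}$. Since $S/\Fil^rS=\si/E^r$ and
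$E^r$ is injective on $\frakM$, the module $\Fil^rS\otimes_\si\frakM$
embeds in $S\otimes_\si\frakM$, with quotient $\frakM/E^r\frakM$. Let
$\Fil^rM(\frakM)$ be its preimage under $1\otimes\Phi$. Let $\phi_r$ be
$1\otimes\Phi$ followed by
$s\otimes m\mapsto\phi_r(s)\otimes(1\otimes m)$. Identity
\eqref{eq:axiom} holds on pure tensors, so $M(\frakM)\in\pBr$. From
$S=\si+\Fil^rS$ and $\Phi^{-1}(E^r\frakM)=\psi(\frakM)$ we obtain
\begin{equation}
\label{eq:fil}
\begin{gathered}
\Fil^rM(\frakM)=\Fil^rS\cdot M(\frakM)+1\otimes\psi(\frakM),\qquad
\phi_r(1\otimes\psi(m))=c^r\otimes(1\otimes m),\\
M(\frakM)/\Fil^rM(\frakM)=\frakM^{(1)}/\psi(\frakM).
\end{gathered}
\end{equation}

\begin{lemma}
\label{lem:Mexact}
The functor $M$ is exact and takes values in $\Br$.
\end{lemma}

\begin{proof}
By lemma \ref{lem:basic} (iii), $\frakM^{(1)}$ is a successive extension
of copies of $\si/p$. As $S$ has no $p$-torsion, we get
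$\mathrm{Tor}_1^\si(S,\frakM^{(1)})=0$, so $M$ is exact on underlying
modules. The functor $\frakM\mapsto\frakM^{(1)}/\psi(\frakM)$ is exact
because $\psi$ is injective. By \eqref{eq:fil}, $M$ is then exact on
$\Fil^r$ too. If $p\frakM=0$, then $M(\frakM)$ is finite free over $S_1$
and, by \eqref{eq:fil}, generated by the image of $\phi_r$. The general
case follows by taking extensions.
\end{proof}

\subsection{A two-term complex}

Since $u$ is nilpotent on $M(\frakM)$, one cannot look for $\frakM$
inside $M(\frakM)$. We shall find it inside the product of all the
twists of $M(\frakM)$.

\subsubsection*{Triples}

\begin{deftn}
A \emph{triple} is an $\si$-module $X$ with a submodule
$\Fil X\supset E^rX$ and a $\phi$-semilinear map $\phi':\Fil X\to X$. We
write $\lambda:(\Fil X)^{(1)}\to X$ for the linearization of $\phi'$.
Morphisms are $\si$-linear maps respecting $\Fil$ and $\phi'$. Exactness
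is tested on $X$ and on $\Fil X$.
\end{deftn}

We need three kinds of triples.
\begin{itemize}
\item An object $\calN$ of $\pBr$ is a triple, with
$\Fil\,\calN=\Fil^r\calN$ and $\phi'=c^{-r}\phi_r$.
\item A Kisin module $\frakM$ gives the triple $\uM$ with underlying
module $\frakM^{(1)}$, with $\Fil\,\uM=\psi(\frakM)$ and
$\phi'(\psi(m))=1\otimes m$. For this triple $\lambda$ is bijective.
\item The ring $W_n(R)$, in which $E$ is not a zero divisor, is a triple
with $\Fil=E^rW_n(R)$ and $\phi'(E^ra)=\phi(a)$.
\end{itemize}
The natural maps $\uM\to M(\frakM)$ and $W_n(R)\to\Acris/p^n$ are
morphisms of triples. In this section, $\Hom$ without subscript refers
to triples.

\begin{lemma}
\label{lem:extension}
For $\frakM\in\Kis$ and $\calN\in\pBr$, restriction gives
$\Hom_{\pBr}(M(\frakM),\calN)=\Hom(\uM,\calN)$.
\end{lemma}

\begin{proof}
We must check that the $S$-linear extension $f$ of a morphism
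$\uM\to\calN$ is a morphism of $\pBr$. By \eqref{eq:fil}, $f$ respects
$\Fil^r$, and it commutes with $\phi_r$ on the $S$-span of
$1\otimes\psi(\frakM)$. This span contains $E^rM(\frakM)$. By
\eqref{eq:axiom}, $f$ then commutes with $\phi_r$ on
$\Fil^rS\cdot M(\frakM)$ as well.
\end{proof}

\subsubsection*{The functors $H^0$ and $H^1$}

\begin{deftn}
For a triple $X$, let $H^0(X)$ and $H^1(X)$ be the kernel and the
cokernel of the $\si$-linear map
$$d_X:\prod_{i\geq0}(\Fil X)^{(i)}\longrightarrow\prod_{i\geq0}X^{(i)},
\qquad(x_i)\longmapsto\big(x_i-\lambda^{(i)}(x_{i+1})\big).$$
A morphism of triples is a \emph{quasi-isomorphism} if it induces
bijections on $H^0$ and $H^1$.
\end{deftn}

Twists and products are exact. So, by the snake lemma, an exact sequence
of triples $0\to X'\to X\to X''\to0$ gives an exact sequence
\begin{equation}
\label{eq:long}
0\to H^0(X')\to H^0(X)\to H^0(X'')\to H^1(X')\to H^1(X)\to H^1(X'')\to0.
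\end{equation}

Twisting commutes with kernels and products. Hence $H^0(X)^{(1)}$ is the
module of sequences $(x_i)_{i\geq1}$ with $x_i\in(\Fil X)^{(i)}$ and
$x_i=\lambda^{(i)}(x_{i+1})$ for all $i\geq1$. Using
$E^rX\subset\Fil X$, we define natural linear maps
\begin{align*}
\psi&:H^0(X)\to H^0(X)^{(1)}, &
(x_0,x_1,\ldots)&\mapsto(x_1,x_2,\ldots),\\
\Phi&:H^0(X)^{(1)}\to H^0(X), &
(x_1,x_2,\ldots)&\mapsto(E^r\lambda(x_1),E^rx_1,E^rx_2,\ldots).
\end{align*}
Both composites equal $E^r$. Consequently \emph{$H^0(X)$ is a Kisin
module, with these maps as its $\Phi$ and $\psi$, as soon as it is
finitely generated, killed by a power of $p$ and without $u$-torsion.}

\begin{prop}
\label{prop:adjoint}
Let $\frakM$ be a Kisin module and $X$ a triple.
\begin{itemize}
\item[(i)] There is a bijection, natural in $\frakM$ and $X$, between
$\Hom(\uM,X)$ and the group $\Hom_\psi(\frakM,H^0(X))$ of linear maps
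commuting with $\psi$.
\item[(ii)] The map $\frakM\to H^0(\uM)$ corresponding to the identity
of $\uM$ is bijective, and $H^1(\uM)=0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) A linear map $f:\frakM^{(1)}\to X$ is a morphism of triples exactly
when $h=f\psi$ lands in $\Fil X$ and $f=\lambda h^{(1)}$. Morphisms
$\uM\to X$ thus correspond to linear maps $h:\frakM\to\Fil X$ such that
\begin{equation}
\label{eq:h}
h=\lambda\circ h^{(1)}\circ\psi.
\end{equation}
On the other hand, an element of $\Hom_\psi(\frakM,H^0(X))$ is a family
of linear maps $h_i:\frakM\to(\Fil X)^{(i)}$ such that
$$h_{i+1}=h_i^{(1)}\circ\psi\quad\text{and}\quad
h_i=\lambda^{(i)}\circ h_{i+1}\qquad(i\geq0).$$
The first relations determine the family from $h_0$. The second relation
for $i=0$ then says that $h_0$ satisfies \eqref{eq:h}. For $i+1$, it
follows from the one for $i$ by twisting and composing with $\psi$.

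(ii) For $X=\uM$ all the $\lambda^{(i)}$ are bijective. So, for any $y$,
the equation $d_X(x)=y$ has exactly one solution with prescribed $x_0$.
Hence $H^1(\uM)=0$, and $x\mapsto x_0$ identifies $H^0(\uM)$ with
$\psi(\frakM)$. Finally, the identity of $\uM$ corresponds to
$h_0=\psi$.
\end{proof}

\subsubsection*{Two quasi-isomorphisms}

\begin{lemma}
\label{lem:contract}
Let $X$ be a triple, and let $J\subset\Fil X$ be a $u$-adically
separated and complete submodule with $\phi'(J)\subset uJ$. Then
$X\to X/J$ is a quasi-isomorphism, where $\Fil(X/J)=(\Fil X)/J$.
\end{lemma}

\begin{proof}
View $J$ as a triple with $\Fil J=J$. By \eqref{eq:twist}, the module
$P=\prod_iJ^{(i)}$ is $u$-adically separated and complete. We have
$d_J=1-\tau$, where $\tau$ is linear and $\tau(P)\subset uP$. So $d_J$
has the inverse $\sum_{m\geq0}\tau^m$, and \eqref{eq:long} gives the
result.
\end{proof}

\begin{prop}
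\label{prop:qis}
For every Kisin module $\frakM$ and every $n\geq1$, the morphisms
$\uM\to M(\frakM)$ and $W_n(R)\to\Acris/p^n$ are quasi-isomorphisms.
\end{prop}

\begin{proof}
The triples $\uM$ and $M(\frakM)$ are exact in $\frakM$. By (R1), the
$p$-adic filtrations make the triples $W_n(R)$ and $\Acris/p^n$
compatible successive extensions of copies of $R$ and of $\Acris/p$. By
\eqref{eq:long}, the five lemma and lemma \ref{lem:basic} (iii), we may
therefore assume $p\frakM=0$ and $n=1$.

Write $X\to Y$ for either morphism, and let $B$ be $S$ or $\Acris$
accordingly. Put $J=E^pX=u^{ep}X$ and $J'=\Fil^pB\cdot Y$. By (R1) and
\eqref{eq:fil}, the maps $X/J\to Y/J'$ and $X/\Fil X\to Y/\Fil Y$ are
bijective. It is thus enough to check that lemma \ref{lem:contract}
applies to $J$ and $J'$, for then $X$ and $Y$ are quasi-isomorphic to
the same quotient triple.

The module $J$ is isomorphic to $X$, which is $R$ or a finite free
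$k[[u]]$-module. So it is separated and complete. Since $p-r\geq2$, we
have for $x\in X$
$$\phi'(E^px)=u^{ep(p-r)}\phi'(E^rx)\in uJ.$$
The module $J'$ is killed by $u^{ep}$, because $E^p\in pB$. So it is
separated and complete too, and $\phi'(J')=0$ by (R2) and
\eqref{eq:kill}.
\end{proof}

\subsection{The equivalence with Breuil modules}

\begin{lemma}
\label{lem:modp}
Every $\calM\in\Brone$ is isomorphic to $M(\frakM)$ for some Kisin
module $\frakM$.
\end{lemma}

\begin{proof}
Let $d$ be the rank of $\calM$ and put $J=\Fil^pS\cdot\calM$. Then
$\calM/J\simeq(k[u]/u^{ep})^d$, so its submodule $\Fil^r\calM/J$ has $d$
generators over $k[[u]]$. Lift them to
$\alpha_1,\ldots,\alpha_d\in\Fil^r\calM$. By \eqref{eq:kill} we have
$\phi'(J)=0$. The elements $e_i=\phi'(\alpha_i)$ therefore generate
$\calM$ over $S_1$, and so form a basis. Adding elements of $J$ to the
$\alpha_i$ does not change the $e_i$. As $S=\si+\Fil^pS$, we may thus
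assume that
$$(\alpha_1,\ldots,\alpha_d)=(e_1,\ldots,e_d)\,C$$
for a square matrix $C$ over $k[[u]]$.

Let $\frakM=k[[u]]^d$, with basis $(m_i)$. The inclusion
$E^r\calM\subset\Fil^r\calM$ gives
$u^{er}\frakM\subset C\frakM+u^{ep}\frakM$. By Nakayama's lemma,
$u^{er}\frakM\subset C\frakM$. Hence $C$ is invertible over $k((u))$ and
$u^{er}C^{-1}$ has entries in $k[[u]]$. Taking the latter as the matrix
of $\phi$ makes $\frakM$ a Kisin module, whose $\psi$ has matrix $C$.
The linear map $1\otimes m_i\mapsto e_i$ sends $\psi(m_i)$ to
$\alpha_i$, so it is a morphism $\uM\to\calM$. The resulting morphism
$M(\frakM)\to\calM$ carries a basis to a basis and is surjective on
$\Fil^r$. It is an isomorphism.
\end{proof}

The next statement contains theorem \ref{theo:formula}.

\begin{theo}
\label{theo:equiv}
The functor $H^1$ vanishes on $\Br$. The functors $M$ and $H^0$ are
mutually quasi-inverse exact equivalences between $\Kis$ and $\Br$.
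\end{theo}

\begin{proof}
Lemma \ref{lem:extension} and proposition \ref{prop:adjoint} (i) give,
for $\frakM\in\Kis$ and $\calN\in\pBr$, a natural bijection
\begin{equation}
\label{eq:adj}
\Hom_{\pBr}(M(\frakM),\calN)=\Hom_\psi(\frakM,H^0(\calN)).
\end{equation}
Let $\eta:\frakM\to H^0(M(\frakM))$ correspond to the identity of
$M(\frakM)$. By propositions \ref{prop:adjoint} (ii) and \ref{prop:qis},
$\eta$ is an isomorphism and $H^1(M(\frakM))=0$. Taking
$\calN=M(\frakN)$ in \eqref{eq:adj}, we see that $M$ is fully faithful.

By lemma \ref{lem:modp}, essential surjectivity will follow if the
essential image of $M$ is closed under extensions. Let
$0\to\calM'\to\calM\to\calM''\to0$ be exact in $\pBr$, with $\calM'$ and
$\calM''$ in this image. As $H^1(\calM')=0$, the sequence
$$0\to H^0(\calM')\to H^0(\calM)\to H^0(\calM'')\to0$$
is exact. Its outer terms are Kisin modules. So $H^0(\calM)$ is finitely
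generated, killed by a power of $p$ and without $u$-torsion, and hence
is a Kisin module. By \eqref{eq:adj} and lemma \ref{lem:Mexact}, we get
a commutative diagram with exact rows
$$\begin{array}{ccccccccc}
0&\to&M(H^0(\calM'))&\to&M(H^0(\calM))&\to&M(H^0(\calM''))&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\calM'&\to&\calM&\to&\calM''&\to&0
\end{array}$$
whose vertical arrows correspond to identity maps. For an object
$M(\frakN)$, this arrow is a left inverse of the isomorphism $M(\eta)$.
The outer arrows are therefore isomorphisms. So is the middle one, by
the five lemma applied to the modules and to their $\Fil^r$.

Thus $M$ is an equivalence with quasi-inverse $H^0$, and $H^1$ vanishes
on $\Br$. The exactness of $H^0$ now follows from \eqref{eq:long}.
\end{proof}

\subsection{Galois representations}

\begin{prop}
\label{prop:galois}
For $\frakM\in\Kis$, there is a natural $G_\infty$-equivariant
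isomorphism $\Tq(M(\frakM))\simeq V(\frakM[1/u])$.
\end{prop}

\begin{proof}
Let $p^n$ kill $\frakM$. By proposition \ref{prop:adjoint} (i), the
functor $\Hom(\uM,-)$ turns quasi-isomorphisms into bijections. Lemma
\ref{lem:extension} and proposition \ref{prop:qis} then give
$$\Tq(M(\frakM))=\Hom(\uM,\Acris/p^n)=\Hom(\uM,W_n(R)).$$
An element of the last group is a solution $h=E^rg$ of \eqref{eq:h},
with $g:\frakM\to W_n(R)$ linear. Since $E$ is injective on $W_n(R)$,
equation \eqref{eq:h} is equivalent to $h\Phi=E^r\lambda h^{(1)}$
(compose with $\Phi$, and with $\psi$ for the converse). Evaluated on
$1\otimes m$, this reads $g(\phi(m))=\phi(g(m))$. So our group is
$\Hom_{\si,\phi}(\frakM,W_n(R))$.

Next, let $g:\frakM\to W_n(\Frac R)=W_n(R)[1/u]$ be linear and commute
with $\phi$. Its image lies in $u^{-a}W_n(R)$ for some $a$, so the Witt
coordinates of its elements have valuations bounded below. The image is
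also stable under $\phi$, which multiplies these valuations by $p$.
Hence they are all nonnegative, and $g$ lands in $W_n(R)$. By
\eqref{eq:V},
$$\Hom_{\si,\phi}(\frakM,W_n(R))
=\Hom_{\si,\phi}(\frakM[1/u],W_n(\Frac R))=V(\frakM[1/u]).$$
Each identification is natural in $\frakM$ and $G_\infty$-equivariant.
Each also commutes with the passage from $n$ to $n+1$, which is
multiplication by $p$ on the targets.
\end{proof}

\section{Maximal and minimal objects}
\label{sec:models}

\subsection{The models of an \'etale $\phi$-module}

Let $\Etr\subset\Et$ be the full subcategory of objects that have a
model.

\begin{lemma}
\label{lem:abelian}
The subcategory $\Etr$ is closed under finite direct sums, subobjects
and quotients. In particular it is abelian, and its inclusion in $\Et$
is exact.
\end{lemma}

\begin{proof}
Direct sums are clear. Let $L$ be a model of $D$ and let $D'\subset D$
be a subobject. By lemma \ref{lem:basic} (i), $L\cap D'$ is a model of
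$D'$ and the image of $L$ is a model of $D/D'$.
\end{proof}

\begin{prop}
\label{prop:extremal}
Every $D\in\Etr$ has a largest model $D^{\max}$ and a smallest model
$D^{\min}$. For every Kisin module $\frakM$, inverting $u$ gives
bijections
\begin{align*}
\Hom_{\si,\phi}(\frakM,D^{\max})&=\Hom_{\si,\phi}(\frakM[1/u],D),\\
\Hom_{\si,\phi}(D^{\min},\frakM)&=\Hom_{\si,\phi}(D,\frakM[1/u]).
\end{align*}
\end{prop}

\begin{proof}
Let $p^n$ kill $D$ and put $a=e(r+n)$, so that $u^a\in(E^r,p^n)$. We
claim that $u^aL'\subset L$ for any two models $L$ and $L'$. Let
$m\geq0$ be minimal with $u^mL'\subset L$. If $m>0$, choose $x\in L'$
with $u^{m-1}x\notin L$. By \eqref{eq:twist} applied to $D/L$,
$$u^{pm-1}\phi(x)=\Phi(u^{p-1}\otimes u^{m-1}x)\notin L^*.$$
But $\phi(x)\in L'$, so
$u^{a+m}\phi(x)\in u^aL\subset E^rL\subset L^*$. Hence $pm\leq a+m$,
which gives $m\leq a$ and proves the claim.

Fix a model $L$. By the claim, all models lie between $u^aL$ and
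$u^{-a}L$, and $u^{-a}L/u^aL$ has finite length. By lemma
\ref{lem:basic} (i), the sum and the intersection of two models are
models. So $D^{\max}$ and $D^{\min}$ exist.

The two maps in the statement are clearly injective. Let
$f:\frakM[1/u]\to D$ and $g:D\to\frakM[1/u]$ be morphisms. By lemma
\ref{lem:basic} (i), $D^{\max}+f(\frakM)$ and
$D^{\min}\cap g^{-1}(\frakM)$ are models of $D$. Therefore
$f(\frakM)\subset D^{\max}$ and $g(D^{\min})\subset\frakM$, which is
surjectivity.
\end{proof}

\subsection{Proof of theorem \ref{theo:main}}

For $\calM\in\Br$ and $D\in\Etr$, put
$$j\calM=H^0(\calM)[1/u],\qquad j_*D=M(D^{\max}),\qquad
j_!D=M(D^{\min}).$$
By theorem \ref{theo:equiv}, the functor $j:\Br\to\Etr$ is exact, and we
have canonical identifications $jj_*D=D=jj_!D$. By the same theorem and
proposition \ref{prop:extremal}, $j$ induces bijections
\begin{equation}
\label{eq:jadj}
\Hom(\calM,j_*D)=\Hom(j\calM,D),\qquad
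\Hom(j_!D,\calM)=\Hom(D,j\calM).
\end{equation}
Thus $j_*$ and $j_!$ are fully faithful functors, right and left adjoint
to $j$. By proposition \ref{prop:galois}, $\Tq\simeq V\circ j$. In view
of theorem \ref{theo:fontaine}, a morphism $f$ is a $T$-isomorphism if
and only if $j(f)$ is an isomorphism.

Define
$$\Max^r=j_*\circ j,\qquad\Min^r=j_!\circ j,$$
and let $\imax^\calM$ and $\imin^\calM$ correspond to $\id_{j\calM}$
under \eqref{eq:jadj}. What remains is the usual formalism of a functor
with a fully faithful adjoint (compare \cite[I.1.3]{GZ}). We write out
(i)--(v) for $\Max^r$. The proofs for $\Min^r$ are obtained by reversing
the arrows and replacing $j_*$ with $j_!$.

\medskip

(i) The morphism $\imax^\calM$ is a $T$-isomorphism, since $j$ sends it
to the identity. Let $f:\calM\to\calM'$ be a $T$-isomorphism. By
\eqref{eq:jadj}, the equation $g\circ f=\imax^\calM$ is equivalent to
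$j(g)=j(f)^{-1}$, and it has exactly one solution. Two pairs with this
universal property map uniquely to each other, and both composites are
identities by uniqueness.

\smallskip

(ii) The essential image $\MaxS$ of $\Max^r$ is that of $j_*$. Hence $j$
and $j_*$ are quasi-inverse equivalences between $\MaxS$ and $\Etr$, and
$\MaxS$ is abelian by lemma \ref{lem:abelian}. Moreover
$\Max^r\circ\Max^r=j_*(jj_*)j=\Max^r$. (This canonical identification is
an equality if one chooses the pair $(\calM,\id)$ in (i) whenever
$\calM\in\MaxS$.)

\smallskip

(iii) The functor $\Max^r:\Br\to\MaxS$ is the exact functor $j$ followed
by an equivalence of abelian categories, so it is exact. By
\eqref{eq:jadj}, composition with $\imax^\calM$ is a bijection
$\Hom(\Max^r(\calM),j_*D)\to\Hom(\calM,j_*D)$. This is the adjunction.

\smallskip

(iv) On $\MaxS$, the functor $\Tq$ is the equivalence $j$ followed by
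$V$. By theorem \ref{theo:fontaine} it is fully faithful, with essential
image $V(\Etr)$. The anti-equivalence $V$ exchanges subobjects and
quotients, so this image is closed under both by lemma
\ref{lem:abelian}.

\smallskip

(v) The functor $\Max^r$ inverts $T$-isomorphisms because $j$ does. If a
functor $F:\Br\to\calC$ inverts them, then $F(\imax)$ is an isomorphism
from $F$ to $F\circ\Max^r$. On $\MaxS$, the transformation $\imax$ is
itself an isomorphism. So composition with $\Max^r$ and restriction to
$\MaxS$ are quasi-inverse equivalences between functors $\MaxS\to\calC$
and functors $\Br\to\calC$ that invert $T$-isomorphisms. This is the
universal property of the localization.

\smallskip

(vi) We have $\Max^r\circ j_!=j_*$ and $\Min^r\circ j_*=j_!$. Under the
equivalences $j_!:\Etr\to\MinS$ and $j_*:\Etr\to\MaxS$, both functors
therefore become the identity of $\Etr$. They are mutually quasi-inverse
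equivalences of abelian categories, and in particular exact. \qed

\end{document}
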